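\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand\Def[1]{{\bf #1}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Pol{\mathsf{P}}
\newcommand\Con{\mathsf{C}}
\newcommand\Kon{\mathsf{K}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\bp{\mathbf{p}}
\newcommand\bs{\mathbf{s}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\bzero{\mathbf{0}}
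\newcommand\ehr{\operatorname{ehr}}
\newcommand\Ehr{\operatorname{Ehr}_{\QQ}}
\newcommand\hstar{\operatorname{h}^*_{\QQ}}

\begin{document}

\title{Rational Ehrhart Theory by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Elia, and Rehberg showed that the lattice-point counts of rational
dilates of a rational polytope have a rational generating function with
nonnegative numerator, and they determined when this numerator is palindromic.
Their proofs quote theorems of Ehrhart, Stanley, and Macdonald. We give short
proofs of both results that quote nothing from Ehrhart theory and require no
triangulation theorem, shelling, or inclusion--exclusion. After a small shift
of the lattice, we write each point of the cone over the polytope greedily in
terms of the generators and split the coefficients into integer and fractional
parts. This one bijection gives rationality, nonnegativity, reciprocity, and
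quasipolynomiality for all real dilation factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pol\subseteq\RR^d$, with $d\ge1$, be a \Def{rational $d$-polytope}, that
is, a full-dimensional polytope with vertices in $\QQ^d$. We call it a
\Def{lattice polytope} if its vertices lie in $\ZZ^d$. Write $\Pol^\circ$ for
the interior of $\Pol$, and put
\[
  \ehr(\Pol;\lambda)\coloneqq\lvert\lambda\Pol\cap\ZZ^d\rvert
  \quad(\lambda\ge0),
  \qquad
  \ehr(\Pol^\circ;\lambda)\coloneqq\lvert\lambda\Pol^\circ\cap\ZZ^d\rvert
  \quad(\lambda>0).
\]
For integral $\lambda$, three classical theorems govern these functions.
Ehrhart~\cite{ehrhart} proved that their generating series are rational,
Stanley~\cite{stanleydecomp} proved that the numerators have nonnegative
coefficients, and Ehrhart--Macdonald reciprocity~\cite{macdonald} relates the
two series to each other.

Rational and real values of $\lambda$ were studied by Linke~\cite{linke},
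Baldoni--Berline--K\"oppe--Vergne~\cite{bbkv}, Stapledon~\cite{stapledon}, and
recently Cao--Chen~\cite{caochen}. Linke showed that $\ehr(\Pol;\lambda)$ is a
\Def{quasipolynomial} in the rational variable $\lambda\ge0$:
\[
  \ehr(\Pol;\lambda)\ =\ c_d(\lambda)\,\lambda^d+\dots+c_1(\lambda)\,\lambda+c_0(\lambda)
\]
with periodic functions $c_0,\dots,c_d\colon\QQ\to\QQ$. Their least positive
common period is the \Def{period} of the quasipolynomial.

Beck--Elia--Rehberg~\cite{ber} encoded this function in a generating series. Fix
an irredundant description
\begin{equation}\label{eq:P}
  \Pol\ =\ \{\bx\in\RR^d:\ \langle\ba_j,\bx\rangle\le b_j\ \text{ for } j=1,\dots,n\}
\end{equation}
in which each $(b_j,\ba_j)\in\ZZ^{d+1}$ is \Def{primitive}, meaning that its
entries have greatest common divisor~$1$. The \Def{codenominator} $r$ is the
least common multiple of the nonzero $b_j$. The \Def{rational Ehrhart series} of
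$\Pol$ and $\Pol^\circ$ are
\[
  \Ehr(\Pol;t)\coloneqq\sum_{k\ge0}\ehr\bigl(\Pol;\tfrac kr\bigr)\,t^{k/r},
  \qquad
  \Ehr(\Pol^\circ;t)\coloneqq\sum_{k\ge1}\ehr\bigl(\Pol^\circ;\tfrac kr\bigr)\,t^{k/r}.
\]
Our aim is to give simpler proofs of the two main theorems of~\cite{ber}. Here
is the first.

\begin{theorem}[{\cite[Theorem~6]{ber}}]\label{thm:series}
Suppose the rational $d$-polytope $\Pol$ has codenominator $r$, and
$\frac mr\Pol$ is a lattice polytope for some $m\in\ZZ_{>0}$. Then
\[
  \Ehr(\Pol;t)\ =\ \frac{\hstar(\Pol;t;m)}{(1-t^{m/r})^{d+1}}
\]
for a polynomial $\hstar(\Pol;t;m)$ in $t^{1/r}$ whose coefficients are
nonnegative integers. Moreover, $\ehr(\Pol;\lambda)$ is a quasipolynomial, and
its period equals $m'/r$ for some divisor $m'$ of $m$.
\end{theorem}

The second theorem concerns the \Def{homogenization} $\hom(\Pol)\subseteq\RR^{d+1}$,
the cone generated by $\{1\}\times\Pol$. We call the first coordinate $x_0$ of a
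point of $\RR^{d+1}$ its \Def{height}. A cone $\Kon\subseteq\RR^{d+1}$ has
\Def{Gorenstein point} $\bp\in\ZZ^{d+1}$ if
$\Kon^\circ\cap\ZZ^{d+1}=\bp+(\Kon\cap\ZZ^{d+1})$. If $\hom(\frac1r\Pol)$ has
such a point, then $\Pol$ is \Def{$r$-rational Gorenstein}.

\begin{theorem}[{\cite[Theorem~27]{ber}}]\label{thm:gorenstein}
In the setting of Theorem~\ref{thm:series}, assume $\bzero\in\Pol$ and let
$g\in\ZZ_{>0}$. The following statements are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:point} $\Pol$ is $r$-rational Gorenstein, with a Gorenstein point
of the form $(g,\by)$.
\item\label{it:system} Some $\by\in\ZZ^d$ satisfies
\[
  -\langle\ba_j,\by\rangle=1\ \text{ if } b_j=0,
  \qquad
  b_j\,g-r\,\langle\ba_j,\by\rangle=b_j\ \text{ if } b_j\ne0 .
\]
\item\label{it:palin}
$t^{(d+1)m/r-g/r}\,\hstar(\Pol;\frac1t;m)=\hstar(\Pol;t;m)$.
\item\label{it:series}
$(-1)^{d+1}\,t^{g/r}\Ehr(\Pol;t)=\Ehr(\Pol;\frac1t)$ as rational functions in $t^{1/r}$.
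\item\label{it:count}
$\ehr(\Pol;\frac kr)=\ehr(\Pol^\circ;\frac{k+g}r)$ for every $k\in\ZZ_{\ge0}$.
\item\label{it:dual} Some lattice point $(g,\by)$ in $\hom(\frac1r\Pol)^\circ$ has
inner product $1$ with every primitive ray generator of the dual cone
$\hom(\frac1r\Pol)^\vee$.
\end{enumerate}
The system in \ref{it:system} has at most one solution $(g,\by)$, and this is
also the point in \ref{it:point} and \ref{it:dual}.
\end{theorem}

In~\cite{ber}, Theorem~\ref{thm:series} is obtained by applying the theorems of
Ehrhart and Stanley to $\frac1r\Pol$. Conversely, it contains those theorems:
choose $m$ divisible by $r$ and keep the integral powers of $t$. A complete
proof must therefore prove them as well. The simplest complete proofs we know
quote a triangulation theorem and then remove the overlaps between simplices,
either by shifting the lattice~\cite{becksottile} or by making the simplices
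half-open~\cite{becksanyal,koeppeverdoolaege}.

We keep the shift of Beck--Sottile~\cite{becksottile} and dispense with the
triangulation theorem. In its place we use one observation from linear
programming (Lemma~\ref{lem:greedy}): whether a nonnegative combination of given
vectors is lexicographically largest depends only on which coefficients are
nonzero. From polyhedral geometry we assume only the basic descriptions of a
cone by its generators and by its facets.

Section~\ref{sec:division} proves Theorem~\ref{thm:series} together with
reciprocity. Section~\ref{sec:comparison} compares the argument with its
predecessors and identifies the ideas we have borrowed.
Section~\ref{sec:gorenstein} proves Theorem~\ref{thm:gorenstein}.

\section{Greedy Division}\label{sec:division}

Put $q\coloneqq m/r$, $\Con\coloneqq\hom(\Pol)$, and
$\Lambda\coloneqq q\ZZ\times\ZZ^d$. Let $\bv_1,\dots,\bv_N$ be the vertices of
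$\{q\}\times q\Pol$, in any order. They generate $\Con$, have height $q$, and lie
in $\Lambda$. Series with real exponents may be read formally or for $0<t<1$.

An \Def{expansion} of $\by\in\Con$ is a vector $\alpha\in\RR^N_{\ge0}$ with
$\by=\sum_i\alpha_i\bv_i$. Its \Def{support} is $\{i:\alpha_i>0\}$. Since
$\sum_i\alpha_i=y_0/q$, the expansions of $\by$ form a nonempty compact set. So
exactly one of them is lexicographically largest: maximize $\alpha_1$, then
$\alpha_2$, and so on. We call this expansion \Def{greedy}.

\begin{lemma}\label{lem:greedy}
Let $B$ be the support of a greedy expansion. Then every vector in
$\RR^N_{\ge0}$ with support $B$ is a greedy expansion, and the vectors $\bv_i$
with $i\in B$ are linearly independent.
\end{lemma}

\begin{proof}
A vector $\alpha\in\RR^N_{\ge0}$ with support $B$ fails to be greedy if and only
if there is a nonzero $\bc\in\RR^N$, with first nonzero entry positive, such that
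\[
  \textstyle\sum_i c_i\bv_i=\bzero
  \qquad\text{and}\qquad
  c_i\ge0\ \text{ for } i\notin B .
\]
Indeed, a larger expansion $\alpha'$ gives $\bc=\alpha'-\alpha$, and such a $\bc$
gives the larger expansion $\alpha+\varepsilon\bc$ for small $\varepsilon>0$.
This criterion involves only $B$, which proves the first claim. A nontrivial
relation among the $\bv_i$ with $i\in B$, or its negative, would be such a $\bc$,
which proves the second.
\end{proof}

A translate $Y$ of $\Lambda$ is \Def{generic} if none of its points is a linear
combination of $d$ or fewer of the $\bv_i$. In this case $-Y$ is generic too. A
\Def{remainder} of $Y$ is a point of $Y\cap\Con$ whose greedy expansion has all
entries less than $1$. The set $R(Y)$ of remainders is bounded, hence finite.

\begin{lemma}\label{lem:division}
If $Y$ is generic, then
\[
  \sum_{\by\in Y\cap\Con}t^{y_0}\ =\ \frac{\sum_{\by\in R(Y)}t^{y_0}}{(1-t^q)^{d+1}}
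  \qquad\text{and}\qquad
  \sum_{\by\in R(-Y)}t^{y_0}\ =\sum_{\by\in R(Y)}t^{(d+1)q-y_0}.
\]
\end{lemma}

\begin{proof}
Let $\by\in Y\cap\Con$ have greedy expansion $\alpha$ with support $B$, and split
each coefficient into its fractional and integer parts:
\[
  \by\ =\ \sum_{i\in B}\{\alpha_i\}\,\bv_i\ +\ \sum_{i\in B}\lfloor\alpha_i\rfloor\,\bv_i .
\]
The first sum lies in $Y$, so at least $d+1$ of its coefficients are nonzero. By
Lemma~\ref{lem:greedy}, $|B|\le d+1$. Thus $|B|=d+1$, and the fractional parts
again have support $B$. They therefore form a greedy expansion, and the first sum
is a remainder.

Conversely, adding nonnegative integers to the $d+1$ nonzero greedy coefficients
of a remainder preserves the support, and so produces the greedy expansion of a
point of $Y\cap\Con$. The two operations are inverse to each other. We obtain a
bijection
\[
  Y\cap\Con\ \longleftrightarrow\ R(Y)\times\ZZ_{\ge0}^{d+1},
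\]
and the first identity follows because each $\bv_i$ has height $q$.

If $\by$ is a remainder, replacing $\alpha_i$ by $1-\alpha_i$ for all $i\in B$
also preserves the support. The result is the greedy expansion of
$\sum_{i\in B}\bv_i-\by$, which is a remainder of $-Y$ of height $(d+1)q-y_0$.
Applying this replacement twice returns $\by$, so it is a bijection
$R(Y)\to R(-Y)$.
\end{proof}

We now move the points that we want to count into generic position.

\begin{proposition}\label{prop:real}
For each real $\rho\in[0,q)$ there are $h_{\rho,0},\dots,h_{\rho,d}\in\ZZ_{\ge0}$
such that, with $h_\rho(t)\coloneqq\sum_{k=0}^d h_{\rho,k}\,t^{\rho+kq}$,
\begin{align}
  \sum_{k\ge0}\ehr(\Pol;\rho+kq)\,t^{\rho+kq}
    \ &=\ \frac{h_\rho(t)}{(1-t^q)^{d+1}}\,,\label{eq:closed}\\
  \sum_{k\ge1}\ehr(\Pol^\circ;kq-\rho)\,t^{kq-\rho}
    \ &=\ \frac{t^{(d+1)q}\,h_\rho(1/t)}{(1-t^q)^{d+1}}\,.\label{eq:open}
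\end{align}
\end{proposition}

\begin{proof}
Let $X\coloneqq(\rho,\bzero)+\Lambda$. The two left-hand sides count, by height,
the points of $X\cap\Con$ and of $(-X)\cap\Con^\circ$.

The linear forms $\ell_j(x_0,\bx)\coloneqq b_jx_0-\langle\ba_j,\bx\rangle$
describe $\Con$ by $\ell_1,\dots,\ell_n\ge0$, and $\Con^\circ$ by the strict
inequalities. On $X$, the form $\ell_j$ takes values in $b_j\rho+\frac1r\ZZ$. So
there is $\delta>0$ such that every nonzero value of any $\ell_j$ on $\pm X$ has
absolute value at least $\delta$. Choose $\bs\in\RR^{d+1}$ such that
\[
  0<\ell_j(\bs)<\delta\ \text{ for all } j
  \qquad\text{and}\qquad
  Y\coloneqq X+\bs\ \text{ is generic.}
\]
This is possible because the first condition defines a nonempty open set, while
the second fails only within a countable union of affine hyperplanes. Adding
$\bs$ to a point of $X$ makes a zero value of $\ell_j$ positive, subtracting
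$\bs$ from a point of $-X$ makes it negative, and no other signs change. Hence
\[
  Y\cap\Con=(X\cap\Con)+\bs
  \qquad\text{and}\qquad
  (-Y)\cap\Con=\bigl((-X)\cap\Con^\circ\bigr)-\bs .
\]
Lemma~\ref{lem:division}, applied to $Y$ and $-Y$, now gives \eqref{eq:closed}
and \eqref{eq:open} with
\[
  h_\rho(t)\ =\sum_{\by\in R(Y)}t^{y_0-s_0}.
\]
Each exponent is the height of a point of $X\cap\Con$, so it has the form
$\rho+kq$ with $k\in\ZZ_{\ge0}$. Since $s_0>0$ and $y_0<(d+1)q$, we have $k\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Adding \eqref{eq:closed} over $\rho=0,\frac1r,\dots,\frac{m-1}r$ gives the
formula for $\Ehr(\Pol;t)$, with $\hstar(\Pol;t;m)=\sum_\rho h_\rho(t)$.

For any real $\lambda\ge0$, put $\rho=q\{\lambda/q\}$. The coefficient of
$t^\lambda$ in \eqref{eq:closed} is
\[
  \ehr(\Pol;\lambda)\ =\ \sum_{k=0}^d h_{\rho,k}\binom{(\lambda-\rho)/q-k+d}{d}.
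\]
Each binomial coefficient may be read as a polynomial in its upper entry, since
that entry is a nonnegative integer. Expanding in powers of $\lambda$ gives
coefficients that depend only on $\rho$ and are rational when $\lambda$ is. So
$\ehr(\Pol;\lambda)$ is a quasipolynomial, and $q$ is a common period of its
coefficients.

It remains to show that every common period $p>0$ lies in $\frac1r\ZZ$. The
common periods then form a subgroup of $\frac1r\ZZ$ containing $m/r$, and its
positive generator is $m'/r$ with $m'\mid m$.

For $\bx\in\ZZ^d$, the truth value of $\langle\ba_j,\bx\rangle\le\lambda b_j$ can
change only at $\lambda\in\frac1r\ZZ$. So $\ehr(\Pol;\cdot)$ is constant on every
interval that misses $\frac1r\ZZ$. Suppose $p$ has distance $\eta>0$ from
$\frac1r\ZZ$, and take rationals $0\le\lambda<\mu<\lambda+\eta$. Among the
intervals $[\lambda+kp,\mu+kp]$ with $k\in\ZZ_{\ge0}$, no two consecutive ones
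both meet $\frac1r\ZZ$. Thus $\ehr(\Pol;\lambda+kp)$ and $\ehr(\Pol;\mu+kp)$,
which are polynomials in $k$, agree infinitely often, and hence at $k=0$. This
makes $\ehr(\Pol;\cdot)$ constant, which is impossible as $\Pol$ has nonempty
interior.
\end{proof}

Adding \eqref{eq:open} over $\rho=0,\frac1r,\dots,\frac{m-1}r$ gives reciprocity.

\begin{corollary}\label{cor:reciprocity}
As rational functions in $t^{1/r}$,
\[
  \Ehr(\Pol^\circ;t)
  \ =\ \frac{t^{(d+1)m/r}\,\hstar(\Pol;\frac1t;m)}{(1-t^{m/r})^{d+1}}
  \ =\ (-1)^{d+1}\Ehr\bigl(\Pol;\tfrac1t\bigr).
\]
\end{corollary}

\begin{example}
The trapezoid $\Pol=\{\bx\in\RR^2_{\ge0}:x_2\le1,\ x_1+x_2\le2\}$ has $r=2$. Take
$m=2$, so that $q=1$, and let
\[
  \bv_1=(1,0,0),\quad\bv_2=(1,2,0),\quad\bv_3=(1,0,1),\quad\bv_4=(1,1,1).
\]
Up to scaling, the only relation is $\bv_1-\bv_2-2\bv_3+2\bv_4=\bzero$, so
$\alpha$ is greedy exactly when $\alpha_2\alpha_3=0$. Take
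$\bs=\varepsilon(\bv_1+\bv_2+\bv_4)$ with $\varepsilon>0$ small. After subtracting
$\bs$, the remainders are $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ for $\rho=0$, and
$(\frac12,0,0)$, $(\frac12,1,0)$, $(\frac32,0,1)$ for $\rho=\frac12$. Therefore
\[
  \Ehr(\Pol;t)\ =\ \frac{1+2t^{1/2}+2t+t^{3/2}}{(1-t)^3}\,.
\]
\end{example}

\section{Beck--Sottile}\label{sec:comparison}

The closest earlier proof is that of Beck--Sottile~\cite{becksottile}, and the
generic shift in Proposition~\ref{prop:real} is their idea. Taking fractional
parts and reflecting them, in the case of a simplex, goes back to Ehrhart and
Macdonald~\cite{ehrhart,macdonald}. Lemma~\ref{lem:greedy} is also known in
substance. It is a lexicographic form of the basis decomposition theorem of
Walkup--Wets~\cite{walkupwets} from parametric linear programming; see
\cite[Chapter~8]{sturmfels} for the link with Gr\"obner bases. In fact, the
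greedy supports are the simplices of a pulling triangulation, the kind used by
Stanley~\cite{stanleydecomp}, although we neither use nor need to verify this.
Our contribution is the way these pieces are combined, which saves two stages of
the earlier arguments.

First, the proof in~\cite{becksottile} begins by quoting that $\Con$ can be
triangulated without new rays, and the half-open
proofs~\cite{becksanyal,koeppeverdoolaege} also start from a triangulation. The
usual constructions lift the generators to generic heights and analyze the lower
faces, or proceed by induction, and one must check that the resulting cones cover
$\Con$ without overlapping. Above, these two checks reduce to the existence and
uniqueness of a lexicographic maximum. Lemma~\ref{lem:greedy} is all that is left
to prove, and it is exactly the statement that the division and the reflection
require. The inductive approach of Sam--Woods~\cite{samwoods} gives
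quasipolynomiality and reciprocity by another route, but it uses
inclusion--exclusion over faces and does not give nonnegativity.

Second, non-integral dilation factors need no separate treatment, because each
$\rho$ merely selects a translate of $\Lambda$. In~\cite{ber}, general $\lambda$
is reached by rounding to a multiple of $\frac1r$, or of $\frac1{2r}$ when
$\bzero\notin\Pol$, which calls for a second series. Cao--Chen~\cite{caochen}
treat real $\lambda$ directly, by decomposing $\Pol$ into open simplices of all
dimensions, and they obtain reciprocity from Euler characteristics.
Proposition~\ref{prop:real} covers every real $\lambda$, with a nonnegative
numerator for each residue class modulo~$q$.

\section{Gorenstein Cones}\label{sec:gorenstein}

The equivalence of \ref{it:point} and \ref{it:dual} in
Theorem~\ref{thm:gorenstein} is standard~\cite{brunsgubeladze}, and the link with
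palindromic numerators originates with Stanley~\cite{stanleyhilbert}. As
in~\cite{ber}, we use an interior lattice point at lattice distance one from a
facet. Choosing this point high up in the cone lets us pass from \ref{it:count}
straight to the linear system, so that one cycle of implications suffices. The
multivariate reciprocity theorem quoted in~\cite{ber} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
Let $\Kon\coloneqq\hom(\frac1r\Pol)$, $S\coloneqq\Kon\cap\ZZ^{d+1}$, and
$S^\circ\coloneqq\Kon^\circ\cap\ZZ^{d+1}$. At height $k>0$, these two sets have
$\ehr(\Pol;\frac kr)$ and $\ehr(\Pol^\circ;\frac kr)$ points, respectively. At
height $0$, the set $S$ has one point and $S^\circ$ has none.

Since $\bzero\in\Pol$, all $b_j$ are nonnegative. By \eqref{eq:P} and the
definition of $r$, the primitive inner facet normals of $\Kon$, which are the
primitive ray generators of $\Kon^\vee$, are
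\[
  \bu_j=(0,-\ba_j)\ \text{ if } b_j=0,
  \qquad
  \bu_j=\bigl(1,-\tfrac r{b_j}\ba_j\bigr)\ \text{ if } b_j>0 .
\]
So \ref{it:system} and \ref{it:dual} both say that some lattice point
$\bp=(g,\by)$ satisfies
\begin{equation}\label{eq:one}
  \langle\bu_j,\bp\rangle=1\qquad\text{for all } j .
\end{equation}
Such a point lies in $\Kon^\circ$. It is unique because $\Kon$ contains no line,
so that the $\bu_j$ span $\RR^{d+1}$. By Corollary~\ref{cor:reciprocity},
\ref{it:palin} and \ref{it:series} both say that
\begin{equation}\label{eq:shift}
  \Ehr(\Pol^\circ;t)\ =\ t^{g/r}\Ehr(\Pol;t).
\end{equation}
We prove \eqref{eq:one} $\Rightarrow$ \ref{it:point} $\Rightarrow$
\eqref{eq:shift} $\Rightarrow$ \ref{it:count} $\Rightarrow$ \eqref{eq:one}.

Assume \eqref{eq:one}. A lattice point $\bz$ lies in $S^\circ$ exactly when
$\langle\bu_j,\bz\rangle\ge1$ for all $j$, that is, when $\bz-\bp\in S$. This is
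\ref{it:point}. Counting both sides of $S^\circ=\bp+S$ by height gives
\eqref{eq:shift}, and comparing coefficients in \eqref{eq:shift} gives
\ref{it:count}.

Assume \ref{it:count}. The case $k=0$ shows that $S^\circ$ has exactly one point
$\bp$ of height~$g$. We have $\bp+S\subseteq S^\circ$, and by \ref{it:count}
these sets have the same finite number of points at each height $\ge g$. So every
point of $S^\circ$ of height at least $g$ lies in $\bp+S$. Fix $j$. As $\bu_j$ is
primitive, some $\bz\in\ZZ^{d+1}$ has $\langle\bu_j,\bz\rangle=1$. Let $\bw$ be a
lattice point in the relative interior of the $j$th facet of $\Kon$. Then
$w_0>0$, $\langle\bu_j,\bw\rangle=0$, and $\langle\bu_l,\bw\rangle>0$ for
$l\ne j$. For a large integer $M$, the point $\bz+M\bw$ lies in $S^\circ$ and has
height at least $g$, so it lies in $\bp+S$. Hence
\[
  1\ =\ \langle\bu_j,\bz+M\bw\rangle\ \ge\ \langle\bu_j,\bp\rangle\ \ge\ 1,
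\]
which is \eqref{eq:one}. The same point $\bp$ serves throughout the cycle.
\end{proof}

\begin{example}[continued]
For the trapezoid, the system in \ref{it:system} reads $y_1=y_2=1$,
$g-2y_2=1$, and $2g-2(y_1+y_2)=2$. Its solution is $(g,\by)=(3,1,1)$, in
agreement with the palindromic numerator $1+2t^{1/2}+2t+t^{3/2}$.
\end{example}

\begin{remark}
The only property of $r$ that we used is that every nonzero $b_j$ divides it, so
both proofs remain valid with $2r$ in place of $r$. The hypothesis
$\bzero\in\Pol$ served only to fix the signs of the $b_j$. Without it, take
$\bu_j=(b_j,-r\ba_j)/|b_j|$ for $b_j\ne0$, and replace the right-hand side $b_j$
in \ref{it:system} by $|b_j|$. This also proves the refined versions
\cite[Theorems~12 and~29]{ber} of the two theorems.
\end{remark}

\end{document}
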